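\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,bottom=3.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\K}{\widetilde K}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Leb}{\mathrm{Leb}}
\renewcommand{\epsilon}{\varepsilon}

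\begin{document}

\title{Large deviations with escape of mass for suspension flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{37D35, 37A10, 37A35, 60F10}

\begin{abstract}
We prove a full level-2 large deviation principle, in the cylinder topology, for equilibrium states of suspension flows over countable Markov shifts. Orbits are not required to return to a bounded region, and we assume neither big images, nor finite entropy, nor strong positive recurrence. The rate function is explicit: the mass that stays costs a relative entropy, and the mass that escapes costs minus the pressure at infinity. Deviations of all bounded continuous observables are exponentially rare exactly when the potential is strongly positive recurrent, and the weak$^*$ principle holds exactly when the pressure at infinity is $-\infty$. We extend the level-1 theorem of Iommi, Jordan and Velozo to unbounded observables and replace its estimates for escaping orbits by an exact limit. We also show that their formula can fail without the return condition, and give the sharp bounds that take its place.
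\end{abstract}

\maketitle

\section{Introduction}

A large deviation principle measures, on the exponential scale, the set of orbits whose statistics over a long time are atypical. At level 1 the statistic is the time average of one observable, and at level 2 it is the whole empirical measure. For hyperbolic systems on compact spaces the theory goes back to Kifer \cite{k} and Young \cite{y}, among others. There, the cost of imitating an invariant measure is the amount by which its free energy falls short of the pressure.

On a non-compact space an orbit can also be atypical by spending a definite part of its time far away. For countable Markov shifts, Takahasi \cite{t1,t2} proved level-2 principles in situations where this is superexponentially unlikely. Iommi, Riquelme and Velozo \cite{irv} allowed escape of mass and obtained level-2 upper bounds for weighted periodic orbits, both for shifts and for suspension flows of finite entropy. Our starting point is the level-1 theorem of Iommi, Jordan and Velozo \cite[Theorem 1.1]{ijv} for equilibrium states of suspension flows. We work throughout under its hypotheses, which are as follows.

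The countable Markov shift $(\Sigma,\sigma)$, with alphabet $\N$, is topologically mixing. The suspension semiflow $(Y,\Phi)$ has a roof function $\tau$ that is bounded away from zero. As a set we identify $Y$ with $\{(x,t):0\le t<\tau(x)\}$, and for $g:Y\to\R$ we put $\Delta_g(x)=\int_0^{\tau(x)}g(x,t)\,dt$. The potential $f:Y\to\R$ is continuous, has pressure $P^\Phi(f)=0$, and has an equilibrium state $\nu_f$. Both $\tau$ and $\phi:=\Delta_f$ have summable variations and are bounded on each cylinder $[b]$, $b\in\N$.

We write $\rho(g)=\int g\,d\rho$, and $\M_\Phi$ for the set of invariant probability measures. Let
\[
K_m=\bigcup_{b\le m}[b],\qquad \K_m=(K_m\times\R)\cap Y,\qquad R_T(m)=\K_m\cap\Phi_T^{-1}\K_m,\qquad \E_T^y=\frac1T\int_0^T\delta_{\Phi_ty}\,dt .
\]
We usually omit $y$ and regard $\E_T$ as a random measure. A Borel function $g:Y\to\R$ is called \emph{regular} if it is bounded on each $\K_m$ and $\Delta_g$ has summable variations. For bounded $g$, let $\beta(g)=\sup_{\nu\in\M_\Phi}\nu(g)$. We denote by $P_\infty=P^\Phi_\infty(f)\in[-\infty,0]$ the pressure at infinity of $f$ (see Section \ref{sec:inf}). The potential is \emph{strongly positive recurrent} (SPR) if $P_\infty<0$.

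It is shown in \cite{ijv} that, for a suitable $m$, for $g$ bounded, continuous and regular, and for $\gamma<\beta(g)$,
\begin{equation}\label{eq:ijv}
\lim_{T\to\infty}\frac1T\log\nu_f\big(R_T(m)\cap\{\E_T(g)>\gamma\}\big)=I^{f,g}(\gamma):=\inf_{q\ge0}P^\Phi\big(f+q(g-\gamma)\big).
\end{equation}
The rate is shown to be negative for $\gamma>\nu_f(g)$ when $f$ is SPR and satisfies a further condition, $s_\infty(f)<1$. The orbits that spend little time in $\K_M$ are estimated up to an error term. All of this concerns orbits in $R_T(m)$. The return condition is removed in \cite{ijv} only for shifts with big images and preimages, and for flows over the full shift under tail assumptions on the roof.

Our main result is a level-2 principle with no return condition and no additional hypothesis. Let $\cS$ be the space of Borel sub-probability measures on $Y$, with the cylinder topology (Section \ref{sec:top}). Let $h$ be the positive eigenfunction of the transfer operator of $\phi$, and set
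\[
\pi=\frac{e^\phi h}{h\circ\sigma},\qquad \cL u(x)=\sum_{\sigma x'=x}\pi(x')u(x'),\qquad H(\mu)=\KL(\mu\,\|\,\cL^*\mu),
\]
where $\KL$ denotes relative entropy. If $\nu\in\M_\Phi$ is the suspension of the $\sigma$-invariant probability measure $\mu$ and $\lambda\in[0,1]$, define
\begin{equation}\label{eq:rate}
\I(\lambda\nu)=\lambda\,\frac{H(\mu)}{\mu(\tau)}-(1-\lambda)P_\infty ,
\end{equation}
with $0\cdot\infty=0$. Set $\I(\rho)=\infty$ if $\rho\in\cS$ is not invariant. Finally, let $m_0$ be the least $m$ for which $K_m$ contains a periodic orbit.

\begin{theorem}\label{thm:main}
The function $\I:\cS\to[0,\infty]$ has compact sublevel sets. For every open $U\subset\cS$ and every closed $\mathcal C\subset\cS$,
\[
\liminf_{T\to\infty}\frac1T\log\nu_f(\E_T\in U)\ge-\inf_U\I,\qquad
\limsup_{T\to\infty}\frac1T\log\nu_f(\E_T\in\mathcal C)\le-\inf_{\mathcal C}\I .
\]
The same bounds hold after intersecting the events with $R_T(m)$, for any $m\ge m_0$. If $\nu\in\M_\Phi$ and $f\in L^1(\nu)$, then
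\[
\I(\lambda\nu)=-\lambda\Big(h_\nu(\Phi)+\int f\,d\nu\Big)-(1-\lambda)P_\infty .
\]
The only probability measure at which $\I$ vanishes is $\nu_f$.
\end{theorem}

The value of $P_\infty$ decides which of the classical statements survive.

\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item The potential $f$ is SPR if and only if, for every $g\in C_b(Y)$ and every $\epsilon>0$,
\[
\limsup_{T\to\infty}\frac1T\log\nu_f\big(|\E_T(g)-\nu_f(g)|\ge\epsilon\big)<0 .
\]
\item If $P_\infty=-\infty$, then $\E_T$ satisfies the large deviation principle in the weak$^*$ topology, with good rate function $\I$. If $P_\infty>-\infty$, then it satisfies no weak$^*$ large deviation principle, whatever the rate function, and there is $g\in C_b(Y)$ for which $\E_T(g)$ satisfies none either.
\end{enumerate}
\end{corollary}

Part (a) removes from \cite[Corollary 1.2(a)]{ijv} the return condition, the regularity of $g$ and the hypothesis $s_\infty(f)<1$, and it adds the converse.

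One would like to erase $R_T(m)$ from \eqref{eq:ijv} as well. This is impossible, even for the measure of maximal entropy of an SPR shift and a bounded observable that depends on one letter (Example \ref{ex:loops}). The next theorem says what is true instead. For bounded $g$ let $g^*=\lim_{m\to\infty}\sup_{Y\setminus\K_m}g$. We say that $g$ \emph{has a limit at infinity} if $g^*=-(-g)^*$. Put
\[
\widehat I^{f,g}(\gamma)=\inf_{q\ge0}\Big(\max\big\{P^\Phi(f+qg),\,P_\infty+qg^*\big\}-q\gamma\Big).
\]
When $g$ is merely continuous, the pressure is defined by the variational formula \eqref{eq:p}.

\begin{theorem}\label{thm:free}\leavevmode
\begin{enumerate}
\item Let $g$ be bounded, and either continuous or regular. For every $\gamma\ne\beta(g)$,
\begin{equation}\label{eq:sandwich}
I^{f,g}(\gamma)\le\liminf_{T\to\infty}\frac1T\log\nu_f(\E_T(g)>\gamma)\le\limsup_{T\to\infty}\frac1T\log\nu_f(\E_T(g)>\gamma)\le\widehat I^{f,g}(\gamma).
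\end{equation}
The outer terms agree for all $\gamma$ if $P_\infty=-\infty$ or if $g$ has a limit at infinity. They also agree for $\gamma\le P^\Phi(f+q_0g)/q_0$ whenever $q_0>0$ and $q_0(g^*-\nu_f(g))\le-P_\infty$.
\item Both bounds are sharp in every system with $P_\infty>-\infty$. More precisely, let $g_0\in C_b(Y)$ have limit $0$ at infinity, and let $s,\epsilon>0$. There is $g\in C_b(Y)$, with $g^*=s$ and $|\nu(g)-\nu(g_0)|\le\epsilon$ for all $\nu\in\M_\Phi$, such that the first and last inequalities in \eqref{eq:sandwich} are equalities for all $\gamma<\max\{\beta(g),s\}$ with $\gamma\ne\beta(g)$.
\end{enumerate}
\end{theorem}

If the return condition is kept, the observables may be unbounded, and the error term $\delta(Q,M)$ in \cite[Theorem 1.1(b)]{ijv} gives way to an exact limit. As in \cite{ijv}, let $R_T(m;Q,M)=R_T(m)\cap\{\E_T(\K_M)<1/Q\}$, and let $\beta_\infty(g)$ be the supremum of $\limsup_n\nu_n(g)$ over the sequences in $\M_\Phi$ that converge to the zero measure.

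\begin{theorem}\label{thm:pinned}
Let $m\ge m_0$.
\begin{enumerate}
\item Let $g_1,\dots,g_d$ be regular, possibly unbounded. Suppose that some $\nu\in\M_\Phi$ satisfies $g_i\in L^1(\nu)$ and $\nu(g_i)>\gamma_i$ for all $i$. Then
\[
\lim_{T\to\infty}\frac1T\log\nu_f\big(R_T(m)\cap\{\E_T(g_i)>\gamma_i\text{ for all }i\}\big)=\inf_{q\in[0,\infty)^d}P^\Phi\Big(f+\sum_iq_i(g_i-\gamma_i)\Big).
\]
\item Let $g$ be bounded and regular, and let $\gamma<\beta_\infty(g)$. For all $Q,M\in\N$,
\[
\lim_{T\to\infty}\frac1T\log\nu_f\big(R_T(m;Q,M)\cap\{\E_T(g)>\gamma\}\big)=\inf_{q,r\ge0}P^\Phi\Big(f+q(g-\gamma)+r\big(\tfrac1Q-\chi_{\K_M}\big)\Big).
\]
As $Q,M\to\infty$, this decreases to $I^{f,g}_\infty(\gamma):=\inf_{q\ge0}P^\Phi_\infty(f+q(g-\gamma))$, which may be $-\infty$.
\end{enumerate}
\end{theorem}

These results have precedents in probability. The functional $H$ is an analogue of the entropy of Donsker and Varadhan \cite{dv}. Rate functions shaped like \eqref{eq:rate}, with a separate cost for mass at infinity, were found for renewal processes by Lefevere, Mariani and Zambotti \cite{lmz}; see also \cite{mz}. Fatras \cite{fa} obtained a related principle for nearest-neighbour walks on the two-point compactification of $\mathbb Z$, deduced level-1 principles for observables with limits at infinity, and gave a bounded observable with no such principle. Earlier failures for Markov chains appear in \cite{bjv,bd}, and distinct upper and lower rates for renewal-reward processes appear in \cite{z}. Corollary \ref{cor:main}(b) parallels Wu's criterion of hyper-exponential recurrence \cite{w}. For SPR systems in discrete time, large deviation estimates for H\"older observables follow from a spectral gap, and the SPR property is characterized by exponential tails of entrance times; see \cite{bcs}.

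As for the proofs, the upper bound follows Kifer's scheme of Legendre transforms on a compact space, as in \cite{irv}. The lower bound uses the gluing construction of \cite[Section 6.2]{ijv}. Three further steps are needed: an estimate for the unfinished excursions at the two ends of an orbit (Proposition \ref{prop:moment}), the computation of the Legendre transform on all of $\cS$ (Proposition \ref{prop:J}), and the construction in Section \ref{sec:ex}. The second step extends, in our setting, the semicontinuity theorems \cite[Theorem 1.3]{v} and \cite[Theorem 4.4]{ijv} and the dual variational principle \cite[Theorem 4.16]{irv}.

\medskip
\noindent{\bf Organization of the article.} Section \ref{sec:cms} fixes notation and states the known results that we use. Section \ref{sec:inf} relates the pressure at infinity to excursions. The rate function is identified in Section \ref{sec:rate}, and the large deviation bounds are proved in Section \ref{sec:ldp}. Section \ref{sec:ex} contains the negative results.

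\section{Countable Markov shifts and suspension flows}\label{sec:cms}

This section collects the background and three elementary lemmas.

\subsection{Words and pressure}
For $\psi:\Sigma\to\R$, let $S_n\psi=\sum_{i<n}\psi\circ\sigma^i$, and let $V_n(\psi)$ be the supremum of the oscillations of $\psi$ on cylinders with $n$ letters. The function has \emph{summable variations} if $V(\psi):=\sum_{n\ge2}V_n(\psi)$ is finite.

All words are admissible. We view $w=w_1\dots w_{n+1}$ as a path with $|w|=n$ steps. If $w'$ begins with the last letter of $w$, then $w*w'$ is the concatenated path, in which that letter is written once. Put $S_w\psi=\sup_{[w]}S_{|w|}\psi$. Then
\begin{equation}\label{eq:dist}
S_w\psi-V(\psi)\le S_{|w|}\psi\le S_w\psi\ \text{ on }[w],\qquad S_{w*w'}\psi\le S_w\psi+S_{w'}\psi .
\end{equation}
For $k\ge1$, let $\W_L^k$ be the set of words whose first and last letters are at most $L$ and which have exactly $k+1$ entries at most $L$. Each of them is, in a unique way, a concatenation of $k$ words of $\W^1_L$. We call the words of $\W^1_L$ \emph{excursions}, and we set $\W_L=\bigcup_k\W_L^k$.

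If $\psi$ has summable variations, its Gurevich pressure
\[
P(\psi)=\lim_{n\to\infty}\frac1n\log\sum_{\sigma^nx=x,\ x_1=b}e^{S_n\psi(x)}
\]
does not depend on $b$. By the variational principle \cite{s1,ijt}, it is the supremum of $h_\mu(\sigma)+\mu(\psi)$ over the invariant probability measures with $\psi\in L^1(\mu)$, and also over the compactly supported ones. The transfer operator of $\psi$ is $\cL_\psi u(x)=\sum_{\sigma x'=x}e^{\psi(x')}u(x')$.

\subsection{Invariant measures and the equilibrium state}
Fix a rational $c$ with $0<c\le\inf\tau$, and let $\tau_L=\sup_{K_L}\tau$. Every $\nu\in\M_\Phi$ equals $(\mu\times\Leb)|_Y/\mu(\tau)$ for a unique $\sigma$-invariant probability measure $\mu$ with $\mu(\tau)<\infty$, which we call its \emph{base}. We have $\nu(g)=\mu(\Delta_g)/\mu(\tau)$ and, by Abramov's formula, $h_\nu(\Phi)=h_\mu(\sigma)/\mu(\tau)$. When $f\in L^1(\nu)$, put
\[
F(\nu)=h_\nu(\Phi)+\nu(f)\le0 .
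\]
Let $\M_c$ be the set of measures in $\M_\Phi$ that are carried by some $\K_m$. It is convex, and $F$ is affine on it. For $g$ regular or in $C_b(Y)$, we write
\begin{equation}\label{eq:p}
p(g)=P^\Phi(f+g)=\sup_{\nu\in\M_c}\big(F(\nu)+\nu(g)\big).
\end{equation}
For regular $g$, the variational principle shows that this is the usual pressure $\inf\{t:P(\phi+\Delta_g-t\tau)\le0\}$, and that
\begin{equation}\label{eq:vp}
F(\nu)+\nu(g)\le p(g)\qquad\text{whenever }\nu\in\M_\Phi\text{ and }f,g\in L^1(\nu).
\end{equation}

In particular $P(\phi)=0$, and the base $\mu_f$ of $\nu_f$ is an equilibrium state of $\phi$. Such a measure is unique and ergodic, and it has the weak Gibbs property (\cite{bs}, \cite[Theorem A.4]{bu}; see \cite[Lemma 2.1]{ijv}): for every $L$ there is $D_L$ such that
\begin{equation}\label{eq:gibbs}
D_L^{-1}e^{S_w\phi}\le\mu_f[w]\le D_Le^{S_w\phi}\qquad\text{for all }w\in\W_L .
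\end{equation}
By Poincar\'e recurrence, $\sum_n\mu_f([1]\cap\sigma^{-n}[1])=\infty$. Hence \eqref{eq:gibbs} shows that $\phi$ is recurrent in the sense of Sarig. His generalized Ruelle--Perron--Frobenius theorem \cite{s2,s3} then gives a continuous $h>0$ with $\cL_\phi h=h$ and with $\log h$ bounded on each $[b]$. This is the function used in the introduction. Note that $\cL1=1$ and $0<\pi\le1$.

\subsection{The cylinder topology}\label{sec:top}
A \emph{box} is a set $(C\times[t_1,t_2))\cap Y$, where $C$ is a cylinder and $0\le t_1<t_2$ are rational. Indicators of boxes are regular, and each $\K_m$ is a finite disjoint union of boxes. The \emph{cylinder topology} on $\cS$ is the topology of convergence on every box. On invariant measures it is the topology introduced in \cite{iv}. In particular, $\rho_n\to0$ if and only if $\rho_n(\K_m)\to0$ for all $m$.

\begin{lemma}\label{lem:top}
Let $g\in C_b(Y)$. In the cylinder topology, $\rho\mapsto\rho(g)$ is continuous on the set of probability measures, and $\rho\mapsto\rho(g-g^*)$ is upper semicontinuous on $\cS$.
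\end{lemma}

\begin{proof}
Let $\rho_n\to\rho$. A nonempty intersection of two boxes is a box, so convergence holds on finite unions of boxes. Every relatively open subset of $\K_m\subset\Sigma\times\R$ is a countable union of boxes, and $\rho_n(\K_m)\to\rho(\K_m)$. By the portmanteau theorem, $\rho_n(g\chi_{\K_m})\to\rho(g\chi_{\K_m})$. For probability measures, $\lim_n\rho_n(Y\setminus\K_m)=\rho(Y\setminus\K_m)$ tends to $0$ as $m\to\infty$, which gives the first claim. For the second, use that $g-g^*\le\epsilon$ off $\K_m$ when $m$ is large.
\end{proof}

\subsection{Approximation by words}

\begin{lemma}\label{lem:dense}
Let $\nu\in\M_\Phi$, let $g_1,\dots,g_d\in L^1(\nu)$ be regular, and let $\epsilon>0$. Some convex combination $\nu'\in\M_c$ of periodic orbit measures satisfies $|\nu'(g_i)-\nu(g_i)|<\epsilon$ for all $i$. Consequently $\beta(g)=\sup_{\M_c}\nu(g)$ if $g$ is bounded, and either regular or continuous.
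\end{lemma}

\begin{proof}
By ergodic decomposition we may assume that the base of $\nu$ is ergodic. Take a point $x$ that is typical for $\tau$ and the $\Delta_{g_i}$ and that returns to $[x_1]$ at arbitrarily large times $n$. By \eqref{eq:dist}, the periodic orbit that repeats $x_1\dots x_n$ works for large $n$. For continuous $g$, apply this to indicators of boxes and use Lemma \ref{lem:top}.
\end{proof}

Fix a word $z$ with $|z|\ge1$ and letters at most $m_0$, which begins and ends with the same letter $a$. Set $C_0=S_z\tau+V(\tau)$. By \eqref{eq:dist} and \eqref{eq:gibbs}, there is $D$ such that, for any words $w^1,\dots,w^k$ from $a$ to $a$,
\begin{equation}\label{eq:product}
\nu_f\big([w^1*\dots*w^k]\times[0,c)\big)\ge D^{-k}\prod_{i=1}^ke^{S_{w^i}\phi}.
\end{equation}
The next lemma is a version of the construction in \cite[Section 6.2]{ijv}.

\begin{lemma}\label{lem:words}
Let $\nu\in\M_c$ and $\epsilon>0$, and let each of $g_1,\dots,g_d$ be regular or in $C_b(Y)$. There are $L$ and, for all large $T$, a finite set $\A_T$ of words from $a$ to $a$, with letters at most $L$ and with disjoint cylinders, such that $\sum_{w\in\A_T}e^{S_w\phi}\ge e^{T(F(\nu)-\epsilon)}$ and, on each of these cylinders $[w]$,
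\[
T-C_0\le S_{|w|}\tau\le T,\qquad |S_{|w|}\Delta_{g_i}-T\nu(g_i)|\le\epsilon T .
\]
\end{lemma}

\begin{proof}
The base $\mu$ of $\nu$ is carried by a mixing subshift of finite type $\Sigma'\subset\Sigma$ on finitely many letters. Every invariant measure on such a subshift is a weak$^*$ limit of ergodic ones whose entropies converge to its entropy \cite[Theorem B]{ekw}. We may therefore assume that $\mu$ is ergodic.

Let $\psi$ range over $\tau$, $\phi$ and the $\Delta_{g_i}$. By the theorems of Birkhoff, Shannon--McMillan--Breiman and Egorov, there is a set $G\subset\Sigma'$ of positive measure on which $\frac1nS_n\psi\to\mu(\psi)$ and $-\frac1n\log\mu[x_1\dots x_{n+1}]\to h_\mu(\sigma)$ uniformly. There are at least $e^{nh_\mu(\sigma)-o(n)}$ words $w=x_1\dots x_{n+1}$ with $x\in G$. Losing a constant factor, we keep only words with a common first letter and a common last letter. Since $\psi$ is continuous on $\Sigma$ and bounded on each $[b]$, and $\Sigma'$ is compact, the oscillation of $\psi$ on the $k$-letter cylinders of $\Sigma$ that meet $\Sigma'$ is bounded and tends to $0$ uniformly as $k\to\infty$. Hence $S_n\psi=n\mu(\psi)+o(n)$ uniformly on our cylinders $[w]$.

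Join both ends to $a$ by words $\alpha,\alpha'$ taken from a fixed finite list. Given $T$, take the largest $n$ such that $S_{\alpha*w*\alpha'}\tau\le T$ for all our words $w$. Then $n\mu(\tau)=T+o(T)$. Append to each $\alpha*w*\alpha'$ as many copies of $z$ as possible while preserving this inequality, and let $\A_T$ be the resulting set. Maximality and \eqref{eq:dist} give the bounds on the sums of $\tau$. We have added $o(T)$ letters from a fixed finite set, so the other two estimates hold for large $T$.
\end{proof}

\section{Pressure at infinity and excursions}\label{sec:inf}

For bounded regular $g$, the \emph{pressure at infinity} is
\[
P^\Phi_\infty(f+g)=\sup_{\nu_n\to0}\ \limsup_{n\to\infty}\big(F(\nu_n)+\nu_n(g)\big),
\]
where $\nu_n\in\M_\Phi$, $f\in L^1(\nu_n)$ and $\sup\emptyset=-\infty$. By \cite[Theorem 4.3]{ijv} it can also be defined through periodic orbits, but we only need the formula above. We begin with a variant of \cite[Lemma 4.2]{ijv} and \cite[Proposition 3.2]{v}.

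\begin{lemma}\label{lem:pen}
If $g$ is bounded and regular, then $P_\infty^\Phi(f+g)=\lim_np(g-n\chi_{\K_n})$. When this number is finite, it is the limit of $F(\nu_n)+\nu_n(g)$ along some sequence $\nu_n\to0$ in $\M_c$.
\end{lemma}

\begin{proof}
The sequence $p(g-n\chi_{\K_n})$ decreases to a limit $\ell$. By \eqref{eq:vp}, each of its terms is at least $P^\Phi_\infty(f+g)$. If $\ell>-\infty$, choose $\nu_n\in\M_c$ with $F(\nu_n)+\nu_n(g)-n\nu_n(\K_n)\ge\ell-1/n$. Since $F\le0$ and $g$ is bounded, $\nu_n(\K_n)\to0$. Thus $\nu_n\to0$ and $\liminf_n(F(\nu_n)+\nu_n(g))\ge\ell$.
\end{proof}

Apply the lemma to the zero function and use the resulting sequence in \eqref{eq:p}. For $g$ bounded, and either regular or continuous, we get
\begin{equation}\label{eq:limit}
p(g)\ge P_\infty+g^*\qquad\text{if $g$ has a limit at infinity.}
\end{equation}

For regular $g$ define
\[
Z_L^k(g)=\sum_{w\in\W_L^k}e^{S_w\phi+S_w\Delta_g},\qquad Z_L(g)=\sum_{k\ge1}Z_L^k(g).
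\]
By \eqref{eq:dist}, $Z_L^{k+l}(g)\le Z_L^k(g)Z_L^l(g)$.

\begin{lemma}\label{lem:series}
Let $g$ be regular.
\begin{enumerate}
\item If $p(g)<0$, then $Z_L(g)<\infty$ for all $L$. If $Z_L(g)<\infty$ for some $L$, then $p(g)\le0$.
\item If $\theta<-P_\infty$ is a constant, then $Z_L^1(\theta)<\infty$ for all large $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\psi=\phi+\Delta_g$. If $p(g)<0$, then $P(\psi)\le c\,p(g)<0$ by the variational principle. So the series $\sum_n\sum_{\sigma^nx=x,\,x_1=b}e^{S_n\psi(x)}$ converges for each $b$. Given $b,b'\le L$, close up all the words from $b$ to $b'$ with one fixed word from $b'$ to $b$. Different words give different terms of that series, and the weights change by a bounded factor. Hence $Z_L(g)<\infty$. Conversely, $Z_L(g)$ dominates the series with $b=1$. If it is finite, then $P(\psi)\le0$, and so $p(g)\le0$.

(b) By Lemma \ref{lem:pen}, $p(\theta-L\chi_{\K_L})<0$ for large $L$. An excursion spends time at most $\tau_L$ in $\K_L$. Therefore $Z^1_L(\theta)\le e^{L\tau_L}Z_L^1(\theta-L\chi_{\K_L})$, which is finite by (a).
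\end{proof}

The next result will produce the second term of the rate function.

\begin{proposition}\label{prop:perturb}
Let $g$ be regular and vanish off $\K_m$, and let $s\ge0$. Let $(u_n)_n$ be uniformly bounded regular functions such that $u_n\to0$ pointwise, $u_n\le s$ off $\K_m$, and $V:=\sup_nV(\Delta_{u_n})<\infty$. Then
\[
\limsup_{n\to\infty}p(g+u_n)\le\max\{p(g),P_\infty+s\}.
\]
\end{proposition}

\begin{proof}
Let $\kappa$ exceed the right-hand side. By Lemma \ref{lem:series}, we can choose first $L\ge m$ with $Z^1_L(s-\kappa)<\infty$, and then $k$ with $e^VZ_L^k(g-\kappa)<1$. For some constant $A\ge0$, all the functions $g+u_n-\kappa$ are bounded above by $\bar g=s-\kappa+A\chi_{\K_L}$. We have $Z_L^1(\bar g)\le e^{A\tau_L}Z_L^1(s-\kappa)<\infty$, and hence $Z^k_L(\bar g)<\infty$.

By bounded convergence, $\Delta_{u_n}\to0$ pointwise. So \eqref{eq:dist} gives $\limsup_nS_w\Delta_{u_n}\le V$ for each word $w$. Fatou's lemma, with $Z_L^k(\bar g)$ as dominating series, yields
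\[
\limsup_{n\to\infty}Z_L^k(g+u_n-\kappa)\le e^VZ_L^k(g-\kappa)<1 .
\]
By submultiplicativity, $Z_L(g+u_n-\kappa)<\infty$ for large $n$. Thus $p(g+u_n)\le\kappa$.
\end{proof}

\section{Rate functions}\label{sec:rate}

We now show that $\I$ is the Legendre transform of the pressure.

\subsection{Relative entropy}
Recall the variational formula \cite[Lemma 6.2.13]{dz}:
\begin{equation}\label{eq:dv}
H(\mu)=\sup\big\{\mu(v)-\log\mu(\cL e^v):v\text{ bounded and Borel}\big\}.
\end{equation}
We also use a standard fact about coboundaries. If $\mu$ is invariant, $u:\Sigma\to\R$ is measurable and $(u-u\circ\sigma)^+\in L^1(\mu)$, then $u-u\circ\sigma$ is integrable with integral zero. Indeed, let $u_N$ be the truncation of $u$ at $\pm N$. The functions $(u_N-u_N\circ\sigma)^\pm$ have equal integrals and increase to $(u-u\circ\sigma)^\pm$.

\begin{lemma}\label{lem:H}
If $\mu$ is invariant and $\phi\in L^1(\mu)$, then $H(\mu)\ge-h_\mu(\sigma)-\mu(\phi)$. Equality holds if $\mu$ has compact support.
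\end{lemma}

\begin{proof}
The coboundary $\log\pi-\phi$ is at most $-\phi$, so $\mu(\log\pi)=\mu(\phi)$. Let $\pi_\mu(x)$ be the conditional $\mu$-probability of the letter $x_1$ given $\sigma x$. Then $d\mu/d\cL^*\mu=\pi_\mu/\pi$, and so
\[
H(\mu)=-H_\mu(\mathcal P\mid\sigma^{-1}\mathcal B)-\mu(\phi),
\]
where $\mathcal P$ is the partition by the first letter and $\mathcal B$ is the Borel $\sigma$-algebra. For a finite alphabet, this conditional entropy equals $h_\mu(\sigma)$. In general, let $\mathcal P_N$ be obtained by merging the letters above $N$. Then
\[
H_\mu(\mathcal P_N\mid\sigma^{-1}\mathcal B)\le H_\mu\Big(\mathcal P_N\Bigm|\bigvee_{j\ge1}\sigma^{-j}\mathcal P_N\Big)\le h_\mu(\sigma),
\]
and we let $N\to\infty$.
\end{proof}

\subsection{The Legendre transform of the pressure}
Enumerate the boxes as $B_1,B_2,\dots$. The map $\rho\mapsto(\rho(B_j))_j$ identifies $\cS$ with a subspace of the compact space $\Omega=[0,1]^\N$. For a finitely supported real sequence $q$, put $g_q=\sum_jq_j\chi_{B_j}$. We call these functions \emph{test functions}. Define
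\[
J(\xi)=\sup_q\big(q\cdot\xi-p(g_q)\big),\qquad\xi\in\Omega .
\]

\begin{proposition}\label{prop:J}
We have $J=\I$ on $\cS$ and $J=\infty$ on $\Omega\setminus\cS$. If $J(\xi)<\infty$, there are $\nu_n\in\M_c$ with $\nu_n\to\xi$ and $-F(\nu_n)\to J(\xi)$.
\end{proposition}

\begin{proof}
Consider the function on $\R^\N$ that equals $-F$ on $\M_c$ and $\infty$ elsewhere. It is convex and nonnegative, and by \eqref{eq:p} its conjugate is $q\mapsto p(g_q)$. By the Fenchel--Moreau theorem, $J$ is its lower semicontinuous envelope. This proves the last assertion.

\smallskip
\emph{Step 1: if $J(\xi)<\infty$, then $\xi$ is an invariant measure in $\cS$.} Take $\nu_n$ as above, with bases $\mu_n$. Let $\eta_n=\mu_n/\mu_n(\tau)$ and $A=\sup_n(-F(\nu_n))<\infty$. The measures $\eta_n$ have mass at most $1/c$. For every cylinder $C$, the numbers $\eta_n(C)=\nu_n(C\times[0,c))/c$ converge to a limit $\eta(C)$.

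Fix a word $w$ and $t>0$. Put $C_N=\bigcup_{b>N}[wb]$ and $u_N=t\chi_{C_N\times[0,c)}$. Proposition \ref{prop:perturb}, with $g=0$ and $s=0$, gives $\limsup_Np(u_N)\le0$. By \eqref{eq:p}, $tc\,\eta_n(C_N)\le p(u_N)+A$. Since $t$ is arbitrary, $\sup_n\eta_n(C_N)\to0$ as $N\to\infty$. Therefore $\eta[w]=\sum_b\eta[wb]$, and $\eta$ extends to a finite measure on $\Sigma$.

Fatou's lemma gives $\eta(\sigma^{-1}C)\le\eta(C)$. Summed over the cylinders of a given length, both sides give $\eta(\Sigma)$, so $\eta$ is invariant. As in Lemma \ref{lem:top}, convergence on cylinders implies
\begin{equation}\label{eq:weak}
\eta_n(\psi)\to\eta(\psi)\qquad\text{if $\psi\in C_b(\Sigma)$ vanishes off some $K_m$.}
\end{equation}
Taking $\psi=\Delta_{\chi_B}$ for each box $B$, we get $\xi=(\eta\times\Leb)|_Y$. This measure is invariant and gives mass at most $1$ to every $\K_m$.

\smallskip
\emph{Step 2: $J(\lambda\nu)=\lambda J(\nu)-(1-\lambda)P_\infty$ for $\nu\in\M_\Phi$ and $0\le\lambda<1$.} Let $g$ be a test function. By \eqref{eq:limit}, $p(g)\ge P_\infty$. Hence
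\[
\lambda\nu(g)-p(g)\le\lambda\big(\nu(g)-p(g)\big)-(1-\lambda)P_\infty ,
\]
which gives one inequality. For the other, take a real number $s$ with $0\le s\le p(g)-P_\infty$. Proposition \ref{prop:perturb}, with $u_n=s\chi_{Y\setminus\K_n}$, shows that the test functions $g-s\chi_{\K_n}=g+u_n-s$ satisfy $\limsup_np(g-s\chi_{\K_n})\le p(g)-s$. Therefore
\[
J(\lambda\nu)\ge\lambda\nu(g)-\lambda s-p(g)+s=\lambda\big(\nu(g)-p(g)\big)+(1-\lambda)\big(s-p(g)\big).
\]
Let $s$ tend to $p(g)-P_\infty$, and take the supremum over $g$.

\smallskip
\emph{Step 3: $J(\nu)\le H(\mu)/\mu(\tau)$ for $\nu\in\M_\Phi$ with base $\mu$.} We may assume that $H(\mu)<\infty$. Let $g$ be a test function, let $\kappa>p(g)$, and put $\psi=\Delta_g-\kappa\tau\in L^1(\mu)$. The function $k=\sum_{n\ge0}\cL_{\phi+\psi}^n\chi_{[1]}$ is finite by Lemma \ref{lem:series}(a) and positive by mixing. It satisfies $\cL_{\phi+\psi}k\le k$. With $u=\log(k/h)$ and $v=\psi+u-u\circ\sigma$, we obtain
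\[
\cL e^v=\frac{\cL_{\phi+\psi}k}{k}\le1 .
\]
Applying \eqref{eq:dv} to the truncations of $v^+$ gives $\mu(v^+)\le H(\mu)+\log2$. By the fact about coboundaries, $v$ is integrable and $\mu(v)=\mu(\psi)$. Applying \eqref{eq:dv} to the truncations of $v$ now gives $\mu(\psi)\le H(\mu)$. That is, $\nu(g)-\kappa\le H(\mu)/\mu(\tau)$. Let $\kappa$ decrease to $p(g)$.

\smallskip
\emph{Step 4: $J(\nu)\ge H(\mu)/\mu(\tau)$.} We may assume that $J(\nu)<\infty$. Use the notation of Step 1 with $\xi=\nu$, so that $\eta=\mu/\mu(\tau)$. Let $v$ be a finite linear combination of indicators of cylinders with at least two letters. Then $\psi=v-\log\cL e^v$ is bounded and continuous, and it vanishes off some $K_m$. The function $v'=v-(\log\cL e^v)\circ\sigma$ satisfies $\cL e^{v'}=1$. So \eqref{eq:dv} gives $H(\mu_n)\ge\mu_n(v')=\mu_n(\psi)$. By Lemma \ref{lem:H}, this says that $-F(\nu_n)\ge\eta_n(\psi)$. From \eqref{eq:weak} and Jensen's inequality we get
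\[
\mu(\tau)J(\nu)\ge\mu(\psi)\ge\mu(v)-\log\mu(\cL e^v).
\]
Every bounded Borel function is, $(\mu+\cL^*\mu)$-almost everywhere, the limit of a uniformly bounded sequence of such functions $v$. The claim follows from \eqref{eq:dv}.
\end{proof}

\begin{corollary}\label{cor:rate}
The sublevel sets of $\I$ are compact. For $\nu\in\M_\Phi$ the following hold.
\begin{enumerate}
\item If $f\in L^1(\nu)$, then $\I(\nu)=-F(\nu)$.
\item For every $g\in C_b(Y)$, we have $\nu(g)-\I(\nu)\le p(g)$.
\item $\I(\nu)=0$ if and only if $\nu=\nu_f$.
\end{enumerate}
\end{corollary}

\begin{proof}
The sublevel sets of $J$ are closed in $\Omega$ and contained in $\cS$. In (a), the inequality $J(\nu)\le-F(\nu)$ follows from \eqref{eq:vp}, and the reverse one from Lemma \ref{lem:H}. Part (b) follows from the last assertion of Proposition \ref{prop:J} and Lemma \ref{lem:top}.

By (a), $\I(\nu_f)=0$. Conversely, if $H(\mu)=0$, then $\cL^*\mu=\mu$. For $w\in\W_L$ this gives
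\[
\mu[w]=\mu\big(\cL^{|w|}\chi_{[w]}\big)\le\frac{\sup_{K_L}h}{\inf_{K_L}h}\,e^{S_w\phi}\le D_L'\,\mu_f[w],
\]
with $D_L'$ independent of $w$. By Poincar\'e recurrence, every cylinder in $K_L$ is, up to a $\mu$-null set, a disjoint union of such cylinders $[w]$. So $\mu\le D_L'\mu_f$ on $K_L$ for every $L$. Thus $\mu\ll\mu_f$, and ergodicity gives $\mu=\mu_f$.
\end{proof}

At level 1 we use the following form of Lagrange duality. Inequalities between vectors are understood coordinatewise.

\begin{lemma}\label{lem:dual}
Let $X\subset(-\infty,0]\times\R^d$ be convex and contain a point $(t,\xi)$ with $\xi>\gamma$. Then
\[
\sup\{t:(t,\xi)\in X,\ \xi>\gamma\}=\inf_{q\ge0}\ \sup_{(t,\xi)\in X}\big(t+q\cdot(\xi-\gamma)\big).
\]
\end{lemma}

\begin{proof}
The left-hand side $t_0$ is clearly at most the right-hand side. Separating $X$ from the open orthant $\{t>t_0,\ \xi>\gamma\}$ gives a nonzero $(q_0,q)\ge0$ with $q_0(t-t_0)+q\cdot(\xi-\gamma)\le0$ on $X$. The hypothesis excludes $q_0=0$, and we divide by $q_0$.
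\end{proof}

\section{Large deviations}\label{sec:ldp}

In this section we prove Theorem \ref{thm:main} and deduce the positive results of the introduction.

\subsection{Proof of the upper bounds}

\begin{proposition}\label{prop:moment}
If $g$ is regular and $m\in\N$, then
\begin{equation}\label{eq:mpinned}
\limsup_{T\to\infty}\frac1T\log\int_{R_T(m)}e^{T\E_T(g)}\,d\nu_f\le p(g).
\end{equation}
If moreover $g$ is bounded, then
\begin{equation}\label{eq:mfree}
\limsup_{T\to\infty}\frac1T\log\int_Ye^{T\E_T(g)}\,d\nu_f\le\max\{p(g),P_\infty+g^*\}.
\end{equation}
\end{proposition}

\begin{proof}
We may subtract a constant from $g$. So in each case it suffices to show that the integrals stay bounded when the right-hand side is negative. Put $E_L=\tau_L\sup_{\K_L}|g|$.

Let $y=(x,t)\in R_T(m)$ with $T>\tau_m$. Up to time $T$, the orbit of $y$ reads a word $w\in\W_m$, and $T\E^y_T(g)\le S_w\Delta_g+2E_m$. By \eqref{eq:gibbs}, the integral in \eqref{eq:mpinned} is at most $\tau_mD_me^{2E_m}Z_m(g)/\mu_f(\tau)$. This is finite by Lemma \ref{lem:series}(a).

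For \eqref{eq:mfree}, assume that $p(g)<0$ and $P_\infty+g^*<0$. If $g^*<0$, set $\theta=0$. Otherwise choose $\theta$ with $g^*<\theta<-P_\infty$. Fix $L$ so large that $g\le\theta$ off $\K_L$ and
\[
A:=\sum_{w\in\W_L^1}(S_w\tau)\,e^{S_w\phi+\theta S_w\tau}<\infty .
\]
When $\theta>0$, this is possible by Lemma \ref{lem:series}(b), applied to a slightly larger constant. When $\theta=0$, finiteness follows from \eqref{eq:dist}, \eqref{eq:gibbs} and the case $G=1$ of Kac's formula
\[
\int G\,d\nu_f=\frac1{\mu_f(\tau)}\int_{K_L}\int_0^{r_1(x)}G(\Phi_t(x,0))\,dt\,d\mu_f(x)\qquad(G\ge0).
\]
Here $0=r_0<r_1(x)<r_2(x)<\cdots$ are the times at which the orbit of $(x,0)$ meets $K_L\times\{0\}$.

Apply this formula to $G=e^{T\E_T(g)}$. Given $x$ and $t<r_1(x)$, let $k\ge1$ satisfy $r_{k-1}(x)\le t+T<r_k(x)$. The integral of $g$ over any part of an excursion $w$ is at most $E_L+\theta S_w\tau$. So the pairs $(x,t)$ with $k=1$ contribute at most $D_Le^{E_L}A$ to the double integral.

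If $k\ge2$, then $x\in[w*v*w']$, where $w,w'\in\W_L^1$ and $v\in\W_L^{k-2}$; the word $v$ is absent if $k=2$. In this case
\[
G(\Phi_t(x,0))\le\exp\big(2E_L+\theta S_w\tau+S_v\Delta_g+\theta S_{w'}\tau\big).
\]
Moreover, $t<S_w\tau$ and $\mu_f[w*v*w']\le D_Le^{S_w\phi+S_v\phi+S_{w'}\phi}$. We sum over $w,v,w'$ and use $S_{w'}\tau\ge c$. These pairs then contribute at most
\[
D_Le^{2E_L}c^{-1}A^2\big(1+Z_L(g)\big),
\]
which is finite and independent of $T$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
For a test function $g$, the right-hand side of \eqref{eq:mfree} equals $p(g)$, by \eqref{eq:limit}. Let $\mathcal C\subset\cS$ be closed, and let $\overline{\mathcal C}$ be its closure in $\Omega$. By Proposition \ref{prop:J}, $\inf_{\overline{\mathcal C}}J=\inf_{\mathcal C}\I$. If $t$ is smaller than this number, finitely many open sets $\{\xi:q\cdot\xi-p(g_q)>t\}$ cover the compact set $\overline{\mathcal C}$. By Chebyshev's inequality, $\E_T$ lies in any one of them with probability at most $e^{-tT+o(T)}$.
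\end{proof}

\subsection{Proof of the lower bounds}

\begin{proposition}\label{prop:lower}
Let $m\ge m_0$, $\nu\in\M_c$ and $\epsilon>0$. Let each of $g_1,\dots,g_d$ be regular or in $C_b(Y)$. Then
\[
\liminf_{T\to\infty}\frac1T\log\nu_f\big(R_T(m)\cap\{|\E_T(g_i)-\nu(g_i)|<\epsilon\text{ for all }i\}\big)\ge F(\nu).
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:words} with some $\delta<\epsilon$ in place of $\epsilon$. Let $z'$ be a concatenation of copies of $z$ with $c|z'|\ge C_0+c$. Take $w\in\A_T$ and $y=(x,t)\in[w*z']\times[0,c)$. Then
\[
S_{|w|}\tau(x)\le t+T<S_{|w*z'|}\tau(x),
\]
so $\Phi_Ty$ lies over a letter of $z$. Thus $y\in R_T(m)$, and $T\E_T^y(g_i)=S_{|w|}\Delta_{g_i}(x)+O(1)$. For large $T$ the event in question therefore contains all these sets. They are disjoint, and by \eqref{eq:product} their total measure is at least a constant times $e^{T(F(\nu)-\delta)}$. Let $\delta\to0$.
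\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $U$ be open, and let $\rho\in U$ satisfy $\I(\rho)<\infty$. Proposition \ref{prop:J} gives $\nu_n\in\M_c\cap U$ with $F(\nu_n)\to-\I(\rho)$. Each $\nu_n$ has a neighbourhood in $U$ defined by finitely many boxes. So Proposition \ref{prop:lower} gives the lower bound, even inside $R_T(m)$. The remaining statements are contained in Corollary \ref{cor:rate}.
\end{proof}

\subsection{Further consequences}

\begin{proof}[Proof of Corollary \ref{cor:main}(a)]
If $f$ is SPR, then $\nu_f$ is the only zero of $\I$ in $\cS$. Since the sublevel sets are compact, $\I$ has a positive infimum on every closed set that misses $\nu_f$. By Lemma \ref{lem:top}, the closure of the set of probability measures with $|\rho(g)-\nu_f(g)|\ge\epsilon$ is such a set.

If $f$ is not SPR, then $\I(0)=0$. Let $g(x,t)=\chi_{[1]}(x)\,t(\tau(x)-t)/\tau(x)^2$ and $\epsilon=\nu_f(g)/2>0$. The open set $\{\rho:\rho(\K_1)<\epsilon\}$ contains $0$, and $|\rho(g)-\nu_f(g)|\ge\epsilon$ on it. By the lower bound, the decay is not exponential.
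\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pinned}]
In (a), the upper bound follows from Chebyshev's inequality and \eqref{eq:mpinned}, applied to $\sum_iq_i(g_i-\gamma_i)$. By Proposition \ref{prop:lower}, the lower limit is at least
\[
\sup\{F(\nu):\nu\in\M_c,\ \nu(g_i)>\gamma_i\text{ for all }i\}.
\]
This set is nonempty by Lemma \ref{lem:dense}. The two bounds agree by Lemma \ref{lem:dual}, applied to $X=\{(F(\nu),\nu(g_1),\dots,\nu(g_d)):\nu\in\M_c\}$.

For (b), apply (a) to $(g_1,g_2)=(g,-\chi_{\K_M})$ and $(\gamma_1,\gamma_2)=(\gamma,-1/Q)$. The hypothesis of (a) holds because $\gamma<\beta_\infty(g)$. The resulting limit is nonincreasing in $Q$ and $M$. For fixed $q$, the infimum over $Q$, $M$ and $r$ of the pressure that appears in it equals $P^\Phi_\infty(f+q(g-\gamma))$, by Lemma \ref{lem:pen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}(a)]
If $\gamma>\beta(g)$, then $I^{f,g}(\gamma)=-\infty$. If $\gamma<\beta(g)$, the lower bound follows from Proposition \ref{prop:lower} and Lemmas \ref{lem:dense} and \ref{lem:dual}, as in the previous proof.

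Next, \eqref{eq:mfree} also holds for $g\in C_b(Y)$. Indeed, $\rho\mapsto g^*+\rho(g-g^*)$ is bounded and upper semicontinuous on $\cS$, and it equals $\rho(g)$ on probability measures. By Theorem \ref{thm:main} and Varadhan's upper bound \cite[Lemma 4.3.6]{dz}, the left-hand side of \eqref{eq:mfree} is at most
\[
\sup_{\lambda\in[0,1],\ \nu\in\M_\Phi}\Big(\lambda\big(\nu(g)-\I(\nu)\big)+(1-\lambda)(P_\infty+g^*)\Big),
\]
and Corollary \ref{cor:rate}(b) applies. The upper bound in \eqref{eq:sandwich} now follows from Chebyshev's inequality and \eqref{eq:mfree}, applied to $qg$.

The equality $\widehat I^{f,g}=I^{f,g}$ is clear when $P_\infty=-\infty$. It follows from \eqref{eq:limit} when $g$ has a limit at infinity. Finally, let $q_0$ and $\gamma$ be as in the statement. For $0\le q\le q_0$ we have $p(qg)\ge q\nu_f(g)\ge P_\infty+qg^*$. The convex function $q\mapsto p(qg)-q\gamma$ vanishes at $0$ and is nonnegative at $q_0$. Hence its infimum over $q\ge0$ is attained in $[0,q_0]$, and $\widehat I^{f,g}(\gamma)=I^{f,g}(\gamma)$.
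\end{proof}

\begin{remark}
Let $f$ be SPR, and let $g$ be bounded and regular with $\beta(g)>\nu_f(g)$. Then every small $q_0>0$ is allowed in Theorem \ref{thm:free}(a), and $p(q_0g)/q_0>\nu_f(g)$. Otherwise $\mu_f$ would also be the equilibrium state of $\phi+q_0(\Delta_g-\nu_f(g)\tau)$, with zero pressure. Comparing \eqref{eq:gibbs} for the two potentials along the powers of a closed word, we would find that $g$ has average $\nu_f(g)$ on every periodic orbit. This contradicts Lemma \ref{lem:dense}. So \eqref{eq:ijv} holds without $R_T(m)$ on an interval that extends strictly beyond the mean.
\end{remark}

\section{Optimality and examples}\label{sec:ex}

We now show that the return condition cannot be dropped at level 1.

\subsection{Sharpness of the level-1 bounds}
We construct an observable that rewards a long stay in a remote region, but only if the orbit then keeps away from that region for much longer. An invariant measure can collect little of this reward. A finite orbit segment can collect all of it, because the absence may take place after the segment has ended.

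\begin{proof}[Proof of Theorem \ref{thm:free}(b)]
Choose integers $N_j\ge2$ with $s\sum_j1/N_j\le\epsilon$. We define integers $M_j<M_j'$, times $\ell_j$ and $T_j$, and functions $u_j$ by induction, starting from $M_0'=T_0=1$. Stage $j\ge1$ has three parts.

(i) Since $p(0)=0$, some measure in $\M_c$ has $F>-1/(jN_j)$. Lemma \ref{lem:words} gives families $\A'_{j,T}$ with $\sum_we^{S_w\phi}\ge e^{-T/(jN_j)}$. Choose $M_j>M'_{j-1}$ larger than all their letters, and so large that
\begin{equation}\label{eq:far}
\nu_f\{y:\Phi_ty\notin\K_{M_j}\text{ for some }t\le T_{j-1}\}\le e^{-jT_{j-1}}.
\end{equation}

(ii) By Lemma \ref{lem:pen}, there is $\nu_j\in\M_c$ with $F(\nu_j)>P_\infty-1/j$ and $\nu_j(\K_{M_j})<1/j$. It is carried by some $\K_{M_j'}$. Let $v_j(x,t)=\omega_j(t/\tau(x))$ if $M_j<x_1\le M'_j$, and $v_j(x,t)=0$ otherwise. Here $\omega_j:[0,1]\to[0,1]$ is continuous, vanishes at the endpoints, and has integral so close to $1$ that $\nu_j(v_j)>1-1/j$. Lemma \ref{lem:words} gives families $\A_{j,T}$ with
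\[
\sum_we^{S_w\phi}\ge e^{T(P_\infty-1/j)},\qquad S_{|w|}\Delta_{v_j}\ge(1-1/j)T\ \text{ on each }[w].
\]
Fix $\ell_j\ge j+2C_0+c$ so large that $\A_{j,\ell_j}$ and $\A'_{j,N_j\ell_j}$ are defined, and put
\[
u_j=v_j\prod_{k=1}^{N_j-1}\big(1-v_j\circ\Phi_{k\ell_j}\big),\qquad g_j=g_0+s\sum_{i\le j}u_i .
\]

(iii) The function $g_j\in C_b(Y)$ has limit $0$ at infinity. By \eqref{eq:limit}, and \eqref{eq:mfree} for continuous functions, we can choose $T_j\ge j$ such that
\begin{equation}\label{eq:Tj}
\int e^{qT_j\E_{T_j}(g_j)}\,d\nu_f\le e^{T_j(p(qg_j)+1/j)}
\end{equation}
for the first $j$ numbers $q$ in a fixed enumeration of the nonnegative rationals.

\smallskip
Let $g=g_0+s\sum_ju_j$. The functions $u_j:Y\to[0,1]$ are continuous, vanish on $\Sigma\times\{0\}$, and live over disjoint sets of letters. Hence $g\in C_b(Y)$ and $g^*\le s$. Fix $j$ and $y$, and write $b_k=v_j(\Phi_{k\ell_j}y)$. Then
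\[
\sum_{k=0}^{N_j-1}u_j(\Phi_{k\ell_j}y)\le\sum_{k=0}^{N_j-1}b_k\prod_{k<i<N_j}(1-b_i)=1-\prod_{k=0}^{N_j-1}(1-b_k)\le1 .
\]
So every $\nu\in\M_\Phi$ satisfies $\nu(u_j)\le1/N_j$, and therefore $|\nu(g)-\nu(g_0)|\le\epsilon$.

\smallskip
\emph{The lower limit.} We have $g_j\le g$, with equality on $\K_{M_{j+1}}$. For rational $q\ge0$ and large $j$, \eqref{eq:far} and \eqref{eq:Tj} give
\[
\nu_f(\E_{T_j}(g)>\gamma)\le e^{T_j(p(qg)-q\gamma+1/j)}+e^{-(j+1)T_j}.
\]
Since $q\mapsto p(qg)$ is continuous, the lower limit in \eqref{eq:sandwich} is at most $I^{f,g}(\gamma)$.

\smallskip
\emph{The upper limit.} Let $\nu\in\M_c$ and $\lambda\in(0,1)$ satisfy $\lambda\nu(g)+(1-\lambda)s>\gamma$. Let $\A''_T$ be the families that Lemma \ref{lem:words} associates with $\nu$, $g$ and a small $\delta>0$. Take $j$ large, so that in particular their letters are at most $M_j$, and put $T=\ell_j/(1-\lambda)$. Consider the points
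\[
y\in[w*w''*w']\times[0,c),\qquad w\in\A_{j,\ell_j},\quad w''\in\A''_{\lambda T},\quad w'\in\A'_{j,N_j\ell_j}.
\]
Throughout the time interval $[\ell_j,N_j\ell_j]$, the orbit of $y$ is reading $w''*w'$, so it stays in $\K_{M_j}$. Hence $u_j(\Phi_ty)=v_j(\Phi_ty)$ for $0\le t\le\ell_j$, and the integral of $u_j$ over these times is at least $(1-1/j)\ell_j-c$. In particular $\sup u_j\to1$, so $g^*=s$.

It also follows that the orbit spends all but $o(\ell_j)$ of the interval $[0,\ell_j]$ off $\K_{M_j}$, where $g_0=o(1)$ as $j\to\infty$. Up to a bounded time, it spends $[\ell_j,T]$ reading $w''$. Therefore
\[
\E_T^y(g)\ge(1-\lambda)s+\lambda(\nu(g)-\delta)-o(1),
\]
which exceeds $\gamma$ if $\delta$ is small and $j$ is large. The sets above are disjoint, and by \eqref{eq:product} their total measure is at least
\[
D^{-3}\exp\big(\ell_j(P_\infty-2/j)+\lambda T(F(\nu)-\delta)\big).
\]
Letting $j\to\infty$ and then $\delta\to0$, we find that the upper limit in \eqref{eq:sandwich} is at least $\lambda F(\nu)+(1-\lambda)P_\infty$. By continuity in $\lambda$, the values $\lambda=0$ and $\lambda=1$ may be included.

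Now apply Lemma \ref{lem:dual} to the convex hull of $\{(F(\nu),\nu(g)):\nu\in\M_c\}$ and the point $(P_\infty,s)$. Its hypothesis holds because $\gamma<\max\{\beta(g),s\}$. It shows that the supremum of our lower bounds is $\widehat I^{f,g}(\gamma)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}(b)]
If $P_\infty=-\infty$, then $\I$ is infinite off the set of probability measures, so Theorem \ref{thm:main} restricts to that set. By Lemma \ref{lem:top}, the weak$^*$ topology is coarser there than the cylinder topology. Both bounds and the compactness of the sublevel sets therefore persist.

If $P_\infty>-\infty$, take $g$ from Theorem \ref{thm:free}(b) with $g_0=0$, $s=1$ and $\epsilon=1/4$. Then
\[
\liminf_{T\to\infty}\frac1T\log\nu_f\big(\E_T(g)>\tfrac13\big)=-\infty,\qquad
\limsup_{T\to\infty}\frac1T\log\nu_f\big(\E_T(g)\ge\tfrac12\big)\ge P_\infty .
\]
By the first relation, a weak$^*$ rate function would be infinite on the open set $\{\rho(g)>1/3\}$. By the second, it would be finite somewhere on the closed subset $\{\rho(g)\ge1/2\}$. The same argument applies to the real variables $\E_T(g)$.
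\end{proof}

\subsection{An example with a regular observable}
The function just constructed need not be regular. The next example shows that the return condition is also needed within the class of observables considered in \cite{ijv}.

\begin{example}[A loop system]\label{ex:loops}
Take the graph with one loop of each length $k\ge1$ through the vertex $1$, the loops being otherwise disjoint. Let $\tau\equiv1$ and $f\equiv-\log2$. Then $\mu_f$ is the measure of maximal entropy. It chooses the loop of length $k$ with probability $2^{-k}$, and gives mass $2^{-k-1}$ to each interior vertex of that loop. The variables $\chi_{[1]}\circ\sigma^n$ are independent fair bits, and
\[
P(\phi+q\chi_{[1]})=\log\frac{1+e^q}{2}.
\]
This is negative for $q<0$, so $f$ is SPR by \eqref{eq:limit}.

Let $\ell_j=(j!)^2$, and call the loop of length $2\ell_j+1$ the $j$-th special loop. Define a function $b$ of the first letter as follows. On the $j$-th special loop, $b=-1$ at the first $\ell_j$ interior vertices and $b=1$ at the last $\ell_j$. At all other vertices $b=0$. Put
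\[
\psi=\chi_{[1]}+20\,b,\qquad g(x,t)=6t(1-t)\psi(x).
\]
Then $g$ is bounded, continuous and regular, and $T\E_T(g)=S_T\psi+O(1)$ for integer $T$. Since $b$ sums to zero around each loop, $P^\Phi(f+qg)=\log\frac{1+e^q}2$. Hence $\beta(g)=1$ and
\[
I^{f,g}(3/4)=\log2-\tfrac34\log3<-0.13 .
\]

For $T=j\ell_j$ we have $|S_Tb|\le2\ell_j=o(T)$, unless $x_1$ or $x_T$ is an interior vertex of a special loop with index greater than $j$. The exceptional set is superexponentially small in $T$, because $\ell_{j+1}\ge jT$. By Cram\'er's theorem, $\frac1T\log\nu_f(\E_T(g)>3/4)$ tends to $I^{f,g}(3/4)$ along these times.

For $T=20\ell_j$, consider the points that start at the first vertex of the $j$-th special loop where $b=1$ and that satisfy $x_{T+1}=1$. They form a set of measure $2^{-2\ell_j-3}$, on which $S_T\psi\ge T$. Thus
\[
\limsup_{T\to\infty}\frac1T\log\nu_f(\E_T(g)>3/4)\ge-\frac{\log2}{10}>-0.07,
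\]
and the limit does not exist. If $b$ is replaced by $0$, the limit exists and the function $q\mapsto P^\Phi(f+qg)$ is unchanged. So this function does not determine the level-1 deviations once the return condition is dropped.
\end{example}

\end{document}
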